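\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A Short Proof of the Abundance of Periodic Orbits Near Relative Equilibria of the Planar $N$-body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
X.~Yu proved that, for almost all masses, the closure of the set of periodic orbits has relative measure $1-O(\epsilon^{1/4})$ in the polydisc of size $\epsilon$ on the center manifold of an Euler--Moulton relative equilibrium of the planar $N$-body problem. We give a short proof which requires neither an expansion of the $N$-body Hamiltonian nor the values of its frequencies. When a massless body is added, the twist matrix is block triangular. For suitable masses the new block is the mean of a quartic Legendre polynomial over an ellipse, and this mean is positive. Resonances are excluded by comparing two rates of convergence. The argument excludes resonances of every order, so the error term is in fact smaller than any power of $\epsilon$. The same method gives the corresponding generic result for the Lagrange relative equilibrium.

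\medskip
{\bf AMS Subject Classification} 70F10, 34C25, 70K42, 70K43, 70K45.
\end{abstract}

\section{Introduction}

Identify the plane with $\mathbb C$. Point masses $m_1,\dots,m_N$ at positions $\mathbf r_1,\dots,\mathbf r_N\in\mathbb C$ move according to Newton's equations
\begin{equation}\label{newton}
\ddot{\mathbf r}_j=\sum_{k\ne j}m_k\frac{\mathbf r_k-\mathbf r_j}{|\mathbf r_k-\mathbf r_j|^3},\qquad j=1,\dots,N.
\end{equation}
Written in this form, the equations remain regular when a mass vanishes. As is customary, we call an orbit periodic if it is periodic up to a rotation about the center of mass.

Poincar\'e \cite[art.~36]{Poincare} expected that every motion can be approximated, for as long as one likes, by a periodic one. G\'omez and Llibre \cite{GL} proved a weak form of this for the restricted three-body problem. Periodic orbits of \eqref{newton} have been found both by global variational methods, as in \cite{CM}, and by local methods. Near a relative equilibrium, for instance, Lyapunov's center theorem gives finitely many one-parameter families \cite{SM,MHO}. Conley and Zehnder \cite{CZ} obtained far more periodic orbits near an elliptic equilibrium by combining KAM theory with the Birkhoff--Lewis theorem. If the frequencies are nonresonant and the Birkhoff normal form is nondegenerate, then the closure of the set of periodic orbits has density one at the equilibrium.

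The difficulty in applying this to \eqref{newton} is to verify the two hypotheses. Yu \cite{Yu} did so for almost all masses, on the center manifolds of the Euler--Moulton (collinear) relative equilibria of any number of bodies. This is the main theorem of that paper \cite[Theorem~6.1]{Yu}. Its proof adds one small mass at a time and then uses the algebraic dependence on the masses. It finds the asymptotics of all the frequencies for $m_1\gg m_2\gg\dots\gg m_N$ and excludes the resonances of orders three and four case by case. It then expands the Hamiltonian to fourth order in a moving frame, follows coefficients that blow up through the normalization, and computes the leading Birkhoff coefficient explicitly.

We keep Yu's plan: induction on $N$, continuation in the masses, and the general theorem of Conley and Zehnder. The computations are replaced by three observations.
\begin{enumerate}
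\item The twist matrix can be read from the vector field, which is regular when the new mass is zero. There the matrix is block triangular, so no estimates are needed.
\item If the outermost old body has mass $\mu\to0$ and the new body is next to it, then the new frequency varies like $\mu^{1/3}$, while the old ones vary by $O(\mu^{1/2})$. No resonance involving the new frequency can persist.
\item If the new body is placed \emph{between} two old ones, then the cubic part of its potential changes sign as the masses vary. Where the cubic part vanishes, the twist is just the mean of the quartic part.
\end{enumerate}

The result is Theorem~\ref{main}. It contains Yu's theorem and improves the error $O(\epsilon^{1/4})$ to any power of $\epsilon$. We also prove the generic statement of \cite{Yu} for the Lagrange relative equilibrium. For three bodies, \cite{Yu,Yu2} give in addition closed formulas for the normal forms, from which the exceptional masses are read off (explicit curves in Lagrange's case, none in Euler's). We neither use nor recover that explicit information.

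\textbf{Section 2} collects the facts about Hamiltonian systems that we need. \textbf{Section 3} sets up the reduced equations and the addition of a small mass. \textbf{Section 4} treats the Lagrange relative equilibrium. \textbf{Section 5}, which is independent of Section~4, proves the main theorem.

\section{Classical Results on Hamiltonian Systems}

Fix an integer $K\ge4$. Let
\[
X(w)=Lw+Q(w)+C(w)+O(|w|^4)
\]
be a real analytic vector field near the origin, with $L$ invertible, $Q$ quadratic and $C$ cubic. Let $\pm i\omega_1,\dots,\pm i\omega_d$, with $\omega_j>0$, be all the purely imaginary eigenvalues of $L$, listed with multiplicity. The \emph{frequencies} $\omega_j$ are called \emph{nonresonant} if
\[
k_1\omega_1+\dots+k_d\omega_d\neq0\qquad\text{for }k\in\mathbb Z^d,\quad 1\le|k_1|+\dots+|k_d|\le K .
\]
In that case the eigenvalues $\pm i\omega_j$ are simple.

\subsection{The Theorem of Conley and Zehnder}

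Suppose that $X$ is Hamiltonian. For every finite $r$ it has a $2d$-dimensional local center manifold of class $C^r$. This manifold is symplectic, and the flow on it is generated by the restriction $H$ of the Hamiltonian \cite{Mielke}. If the frequencies are nonresonant, Birkhoff's theorem \cite{SM,MHO} provides complex canonical coordinates $\zeta_1,\dots,\zeta_d$ on it in which
\begin{equation}\label{birkhoff}
\dot\zeta_j=i\sigma_j\frac{\partial H}{\partial\bar\zeta_j},\qquad
H=\sum_j\sigma_j\omega_j\varrho_j+\frac12\sum_{j,k}\omega_{jk}\varrho_j\varrho_k+\dots+O(|\zeta|^{K+1}).
\end{equation}
Here $\varrho_j=|\zeta_j|^2$, $\sigma_j=\pm1$, the matrix $(\omega_{jk})$ is symmetric, and the dots are terms of higher degree in $\varrho$. Put $\|\varrho\|=\max_j\varrho_j$.

\begin{theorem}[Conley--Zehnder \cite{CZ}]\label{CZ}
Suppose that the Hamiltonian \eqref{birkhoff} is of class $C^r$ with $r$ sufficiently large, that its frequencies are nonresonant, and that $\det(\omega_{jk})\ne0$. Then the closure of the set of periodic orbits has relative measure at least $1-O(\epsilon^{(K-3)/4})$ in the polydisc $\|\varrho\|<\epsilon$.
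\end{theorem}

The measure estimate comes from P\"oschel's KAM theorem for finitely differentiable systems \cite{Poschel}. Theorem~\ref{CZ} is also the starting point of \cite{Yu}.

\subsection{The Twist Matrix}

We use the standard formula of bifurcation theory for the cubic normal form on a center manifold (see \cite{Kuznetsov}). It needs no symplectic structure.

Let $X$ have nonresonant frequencies. Choose right and left eigenvectors $v_j,\ell_j$ of $L$ for $i\omega_j$, with $\ell_jv_j=1$, and set
\[
h_1=\sum_j(\zeta_jv_j+\bar\zeta_j\bar v_j),\qquad
\mathcal D=\sum_ji\omega_j\Big(\zeta_j\frac{\partial}{\partial\zeta_j}-\bar\zeta_j\frac{\partial}{\partial\bar\zeta_j}\Big).
\]
On the coefficient of a quadratic monomial $\zeta^a\bar\zeta^b$, the operator $\mathcal D-L$ acts as $i\langle a-b,\omega\rangle-L$, which is invertible by nonresonance. Hence there is a unique vector-valued quadratic form $h_2(\zeta,\bar\zeta)$ with
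\begin{equation}\label{h2}
(\mathcal D-L)h_2=Q(h_1).
\end{equation}

\begin{definition}
The \emph{twist matrix} $T$ of $X$ is given by
\begin{equation}\label{twist}
iT_{jk}=\text{the coefficient of }\zeta_j|\zeta_k|^2\text{ in }\ \ell_j\big(DQ(h_1)h_2+C(h_1)\big).
\end{equation}
We call $X$ \emph{nondegenerate} if $L$ is invertible, the frequencies are nonresonant, and $\det T\ne0$.
\end{definition}

Rescaling $v_k$ multiplies the $k$-th column of $T$ by a positive number, so nondegeneracy does not depend on the choice of eigenvectors.

\begin{lemma}\label{same}
If $X$ is Hamiltonian with nonresonant frequencies, then $T_{jk}=\sigma_j\omega_{jk}$ for suitable $v_j$. In particular, Theorem~\ref{CZ} applies on the center manifold of a nondegenerate Hamiltonian field.
\end{lemma}

\begin{proof}
Let $w=h(\zeta,\bar\zeta)$ parametrize the center manifold by the coordinates \eqref{birkhoff}, and expand the identity $X(h)=\frac{d}{dt}h$. Degrees one and two show that $h=h_1+h_2+h_3+\cdots$ with $h_1,h_2$ as above. Degree three reads
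\[
DQ(h_1)h_2+C(h_1)=(\mathcal D-L)h_3+\sum_{j,k}\sigma_j\omega_{jk}|\zeta_k|^2(i\zeta_jv_j-i\bar\zeta_j\bar v_j).
\]
Apply $\ell_j$ and take the coefficient of $\zeta_j|\zeta_k|^2$. The term with $h_3$ drops out, because $\ell_j(i\omega_j-L)=0$.
\end{proof}

\begin{lemma}\label{triangular}
Let $X(u,v)=(X'(u),Y(u,v))$ and $X''(v)=Y(0,v)$. If $X'$ and $X''$ are nondegenerate and their frequencies, taken together, are nonresonant, then $X$ is nondegenerate.
\end{lemma}

\begin{proof}
The matrix $L$ is block triangular with diagonal blocks $L',L''$. Split $\zeta=(\zeta',\zeta'')$ accordingly. For a frequency of $X'$ we can take $v_j=(v_j',*)$ and $\ell_j=(\ell_j',0)$. For a frequency of $X''$ we can take $v_j=(0,v_j'')$ and $\ell_j=(*,\ell_j'')$.

By uniqueness in \eqref{h2}, the $u$-components of $h_1,h_2$ are the polynomials $h_1',h_2'$ of $X'$, which do not contain $\zeta''$. So the rows of $T$ belonging to $X'$ are $(T',0)$. For $\zeta'=0$, uniqueness gives $h_1=(0,h_1'')$ and $h_2=(0,h_2'')$. So the lower right block of $T$ is $T''$, and $\det T=\det T'\det T''$.
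\end{proof}

\begin{lemma}\label{continuation}
\textup{(a)} A Hamiltonian field whose $L,Q,C$ are close enough to those of a nondegenerate field is nondegenerate.

\textup{(b)} Let $X_t$ depend analytically on a parameter $t$ in a connected open subset of a Euclidean space. Suppose that $L_t$ is invertible and that the frequencies can be labelled as analytic functions of $t$. If $X_{t_0}$ is nondegenerate for one $t_0$, then $X_t$ is nondegenerate for almost every $t$.
\end{lemma}

\begin{proof}
(a) The spectrum of a Hamiltonian matrix is symmetric about the imaginary axis. Hence the simple imaginary eigenvalues stay on the axis, while the others stay off it. The frequencies and $T$ then vary continuously.

(b) Each of the finitely many functions $\langle k,\omega(t)\rangle$ is analytic and nonzero at $t_0$. Take for $v_j(t)$ a column of the adjugate of $i\omega_j(t)-L_t$ that is nonzero at $t_0$. Take for $\ell_j(t)$ such a row, divided by its product with $v_j(t)$. By \eqref{h2}, \eqref{twist} and Cramer's rule, $\det T$ is a quotient of two analytic functions that are nonzero at $t_0$. All these functions have zero sets of measure zero.
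\end{proof}

\section{The Equations Near a Relative Equilibrium}

\subsection{Reduction}

After a change of scale, and if necessary a reflection, every relative equilibrium has the form $\mathbf r_j=e^{it}\xi_j$. Here $\xi$ is a \emph{central configuration}, normalized by
\begin{equation}\label{cc}
\xi_j+\sum_{k\ne j}m_k\frac{\xi_k-\xi_j}{|\xi_k-\xi_j|^3}=0,\qquad j=1,\dots,N.
\end{equation}
Allow masses $m_j\ge0$, and choose two bodies of positive mass, say the first two. Write $\mathbf r_j-\mathbf r_1=e^{i\theta}z_j$ with $z_1=0$ and $z_2>0$. The angular momentum about the center of mass is
\[
\mathcal J=\frac1{\sum_jm_j}\sum_{j<k}m_jm_k\Big(\dot\theta\,|z_j-z_k|^2+\operatorname{Im}\big[(\bar z_j-\bar z_k)(\dot z_j-\dot z_k)\big]\Big).
\]
Fix $\mathcal J$ at its value on the relative equilibrium and solve for $\dot\theta$. Then \eqref{newton} becomes a vector field in the $4N-6$ real variables $(z,\dot z)$, with an equilibrium that we move to the origin. This \emph{reduced field} depends analytically on $(m,\xi)$, and its periodic orbits are periodic orbits of \eqref{newton} in our sense.

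For positive masses it is the usual symplectic reduction, so it is Hamiltonian \cite{MHO}. We call the relative equilibrium nondegenerate if its reduced field is. By Lemma~\ref{same}, this does not depend on the coordinates.

For $N=2$ we obtain the radial Kepler problem. In suitable units its Hamiltonian, in terms of the radial action $\varrho$, is
\[
\frac{p^2}2+\frac1{2r^2}-\frac1r=-\frac1{2(1+\varrho)^2}=-\frac12+\varrho-\frac32\varrho^2+\cdots.
\]
Thus \emph{the two-body relative equilibrium is nondegenerate}, with frequency $1$.

\subsection{Adding a Small Mass}

Let $n\ge2$ bodies of positive mass, the \emph{primaries}, form a central configuration $\xi$. A \emph{libration point} is a position $\eta$ at which an additional massless body satisfies \eqref{cc}. If the primaries rotate rigidly and the massless body is at $e^{it}(\eta+x+iy)$, it obeys the \emph{restricted problem}
\begin{equation}\label{restricted}
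\begin{gathered}
\ddot x-2\dot y=\Phi_x,\qquad \ddot y+2\dot x=\Phi_y,\\
\Phi=\frac12|\eta+x+iy|^2+\sum_{j=1}^n\frac{m_j}{|\eta+x+iy-\xi_j|}.
\end{gathered}
\end{equation}
This system is Hamiltonian, with $H=\frac12(\dot x^2+\dot y^2)-\Phi$ and a constant symplectic form. If the Hessian of $\Phi$ at the origin is $\operatorname{diag}(a,a')$, then the characteristic polynomial is $(\lambda^2-a)(\lambda^2-a')+4\lambda^2$. A frequency $\omega$ belongs to the linearized solution
\begin{equation}\label{mode}
(x,y)=(1,i\kappa)e^{i\omega t},\qquad \kappa=\frac{\omega^2+a}{2\omega}.
\end{equation}

\begin{proposition}\label{add}
Suppose that the relative equilibrium of the primaries and the restricted problem at $\eta$ are both nondegenerate, and that their frequencies together are nonresonant. Suppose that $(\xi,\eta)$ extends to a continuous family of central configurations in which the new body has mass $m_*\ge0$. Then the relative equilibrium of the $n+1$ bodies is nondegenerate for all small $m_*>0$.
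\end{proposition}

\begin{proof}
Let $u$ be the reduced variables of the primaries and $v$ those of the new body. For $m_*=0$, neither $\mathcal J$ nor the accelerations of the primaries involve $v$. So the reduced field has the form $(X'(u),Y(u,v))$, where $X'$ is the reduced field of the primaries. At $u=0$ we have $\dot\theta=1$, and $Y(0,v)$ is \eqref{restricted}. Apply Lemma~\ref{triangular} and then Lemma~\ref{continuation}(a).
\end{proof}

\section{The Lagrange Relative Equilibrium of the Three-body Problem}

Let $m_1+m_2+m_3=1$ and $\beta=m_1m_2+m_2m_3+m_3m_1$. An equilateral triangle of side $1$, with its center of mass at the origin, solves \eqref{cc}. The reduced field has the classical characteristic polynomial $(\lambda^2+1)(\lambda^4+\lambda^2+\frac{27}4\beta)$, see \cite[\S18]{SM}. For $0<\beta<\frac1{27}$ the equilibrium is therefore elliptic. Its frequencies are $1,\omega_1,\omega_2$, where $\omega_1<\omega_2$, $\omega_1^2+\omega_2^2=1$ and $\omega_1^2\omega_2^2=\frac{27}4\beta$.

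\begin{theorem}\label{lagrange}
For almost all positive masses with $\beta<\frac1{27}$, the Lagrange relative equilibrium is nondegenerate for every $K\ge4$. Hence the closure of the set of periodic orbits has relative measure at least $1-O(\epsilon^{(K-3)/4})$ in the six-dimensional polydisc $\|\varrho\|<\epsilon$.
\end{theorem}

The proof uses the pole of the twist matrix at the resonance $\omega_2=2\omega_1$. This pole is known from the explicit normal forms of the restricted problem \cite{Deprit,Markeev}. We check it directly.

\begin{proof}
Since $\beta=\frac12(1-\sum m_j^2)$, the region $\beta<\frac1{27}$ consists of three connected corners of the mass triangle, which are permuted by relabelling. By Lemma~\ref{continuation}(b) it suffices to find, for each $K$, one nondegenerate point.

Take $m_3=0$. The frequencies have the form $1,\sin\phi,\cos\phi$, so they are nonresonant for all but finitely many $\beta$. By Proposition~\ref{add}, it remains to show that the restricted problem has $\det T\ne0$ when $\Delta=\omega_2-2\omega_1$ is small and nonzero.

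\textbf{A. The pole.} Normalize $v_1,v_2$ so that the linear coordinates $\zeta$ given by $w=h_1$ are canonical. Let $\gamma$ be the coefficient of $\zeta_1^2\bar\zeta_2$ in $H$. Then $\dot\zeta_2$ contains the term $i\sigma_2\gamma\zeta_1^2$, and $\dot\zeta_1$ contains $2i\sigma_1\bar\gamma\bar\zeta_1\zeta_2$. Only these terms and their conjugates meet a small divisor in \eqref{h2}, so
\[
h_2=\frac1\Delta\big(2\sigma_1\bar\gamma\,\bar\zeta_1\zeta_2\,v_1-\sigma_2\gamma\,\zeta_1^2\,v_2+\text{complex conjugate}\big)+O(1).
\]
Now \eqref{twist} gives
\[
T=\frac{|\gamma|^2}{\Delta}\begin{pmatrix}-2\sigma_1\sigma_2&4\\4\sigma_1\sigma_2&0\end{pmatrix}+O(1).
\]
It is therefore enough to show that $\gamma\ne0$ at $\Delta=0$.

\textbf{B. The cubic coefficient.} At $\Delta=0$ we have $\omega_1^2=\frac15$ and $m_1m_2=\frac{16}{675}$. Let $e_j=(p_j,q_j)$, $j=1,2$, be the unit vectors from the primaries to $\eta$. The Hessian of $\Phi$ is $3\sum m_je_je_j^\top$. Rotate the axes so that it is $\operatorname{diag}(a,3-a)$ with $a\ge\frac32$. Then $a(3-a)=\omega_1^2\omega_2^2=\frac4{25}$, so $2.94<a<3$. Since $|\sum m_je_j|^2=1-m_1m_2$, we get
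\[
\sum m_jq_j^2=1-\frac a3<0.02,\qquad
\Big(\sum m_jp_j\Big)^2\ge1-m_1m_2-\sum m_jq_j^2>0.9 .
\]
By \eqref{mode}, $\gamma$ is a nonzero multiple of $g=D^3\Phi\big((1,i\kappa_1),(1,i\kappa_1),(1,-i\kappa_2)\big)$. Put $\nu=\kappa_1(2\kappa_2-\kappa_1)=\frac34(a+\frac15)$, so that $\frac73<\nu<\frac{12}5$. Differentiation gives $\Phi_{xxx}=\sum m_jp_j(15q_j^2-6)$ and $\Phi_{xyy}=\sum m_jp_j(3-15q_j^2)$. Hence
\[
\operatorname{Re}g=\Phi_{xxx}+\nu\Phi_{xyy}=3(\nu-2)\sum m_jp_j-15(\nu-1)\sum m_jp_jq_j^2 ,
\]
and $|\operatorname{Re}g|>0.9-21\cdot0.02>0$.
\end{proof}

\section{Periodic Orbits Near Euler--Moulton Relative Equilibria}

We come to the main theorem. The case $K=4$ is \cite[Theorem~6.1]{Yu}.

\begin{theorem}\label{main}
Let $N\ge2$. For almost every $m\in(0,\infty)^N$, every Euler--Moulton relative equilibrium is nondegenerate for every $K\ge4$. Hence, on its $(2N-2)$-dimensional center manifold, the closure of the set of periodic orbits has relative measure at least $1-O(\epsilon^{(K-3)/4})$ in the polydisc $\|\varrho\|<\epsilon$.
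\end{theorem}

A countable union of null sets is null. So we may fix $K$ and the order of the bodies on the line, which we number from left to right. Write $\mathcal M_N=(0,\infty)^N$.

\subsection{Collinear Central Configurations}\label{collinear}

The facts in this subsection are classical. We include the proofs because we also need them when one mass vanishes.

For $m\in\mathcal M_N$, the real increasing solutions of \eqref{cc} are the critical points of
\[
\frac12\sum_jm_jx_j^2+\sum_{j<k}\frac{m_jm_k}{x_k-x_j}\qquad\text{on }\{x_1<\dots<x_N\}.
\]
This function is strictly convex and proper, so there is exactly one solution $\xi(m)$. This is Moulton's theorem \cite{Moulton}.

The same holds if exactly one mass $m_p$ is zero. Indeed, the other bodies then form their own Moulton configuration, and $\xi_p$ must be a zero of
\begin{equation}\label{F}
F(x)=x+\sum_{k\ne p}m_k\frac{\xi_k-x}{|\xi_k-x|^3},\qquad\text{where}\quad F'(x)=1+2\sum_{k\ne p}\frac{m_k}{|\xi_k-x|^3}>1 .
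\end{equation}
On each interval into which the other bodies cut the line, $F$ increases from $-\infty$ to $+\infty$.

Define the matrix $A$ by
\[
(Au)_j=\sum_{k\ne j}m_k\frac{u_j-u_k}{|\xi_j-\xi_k|^3}.
\]
The Jacobian of the real equations \eqref{cc} is $I+2A$, which is strictly diagonally dominant. By the implicit function theorem, $\xi(m)$ is analytic, also at points where one mass vanishes.

For positive masses, $A$ is conjugate by $\operatorname{diag}(\sqrt{m_j})$ to the symmetric matrix $S$ with
\begin{equation}\label{S}
S_{jj}=A_{jj},\qquad S_{jk}=-\frac{\sqrt{m_jm_k}}{|\xi_j-\xi_k|^3}\quad(j\ne k).
\end{equation}
By continuity, $A$ and $S$ also have the same eigenvalues when one mass vanishes. The next lemma and the idea of its proof are due to Conley; see \cite{Pacella,ZL}.

\begin{lemma}\label{conley}
If $m_1,m_N>0$ and at most one mass vanishes, the eigenvalues of $A$ are $c_1=0$, $c_2=1$ and $c_3,\dots,c_N>1$.
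\end{lemma}

\begin{proof}
We have $A\mathbf 1=0$, and $A\xi=\xi$ by \eqref{cc}. Let $B$ be the matrix of $A$ on $\mathbb R^N/\mathbb R\mathbf 1$ in the coordinates $u_{j+1}-u_j$. Its $l$-th column comes from the vector $u$ with $u_j=0$ for $j\le l$ and $u_j=1$ for $j>l$. For this vector,
\[
(Au)_j=-\sum_{k>l}\frac{m_k}{(\xi_k-\xi_j)^3}\quad(j\le l),\qquad
(Au)_j=\sum_{k\le l}\frac{m_k}{(\xi_j-\xi_k)^3}\quad(j>l).
\]
Both expressions decrease strictly in $j$, so the off-diagonal entries of $B$ are negative. Moreover $B$ has the positive eigenvector $(\xi_{j+1}-\xi_j)_j$, with eigenvalue $1$. The Perron--Frobenius theorem, applied to $sI-B$ for large $s$, shows that this eigenvalue is simple and is the smallest.
\end{proof}

Put $\mathbf r=e^{it}(\xi+x+iy)$ with $x,y\in\mathbb R^N$. The linearization of \eqref{newton} is
\[
\ddot x-2\dot y=(I+2A)x,\qquad \ddot y+2\dot x=(I-A)y .
\]
Each eigenvalue $c$ of $A$ thus contributes the factor $\lambda^4+(2-c)\lambda^2+(1+2c)(1-c)$ to the characteristic polynomial. For $c>1$ its roots are a nonzero real pair and $\pm i\Omega(c)$, where
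\[
\Omega(c)^2=\tfrac12\big(2-c+\sqrt{9c^2-8c}\,\big).
\]
The function $\Omega$ is analytic on $[1,\infty)$, with $\Omega'>0$ and $\Omega(1)=1$.

Passing to relative positions removes the factor with $c=0$. The factor with $c=1$ is $\lambda^2(\lambda^2+1)$, and fixing $\mathcal J$ and dividing by rotations removes $\lambda^2$. So for $m\in\mathcal M_N$ the reduced field has an invertible linear part and exactly $N-1$ frequencies, namely $\Omega(c_2),\dots,\Omega(c_N)$.

\subsection{The Libration Point Between the Last Two Bodies}

Take $n\ge2$ primaries with masses $m\in\mathcal M_n$. Let $\eta$ be the libration point in $(\xi_{n-1},\xi_n)$; it is analytic in $m$. The usual Legendre expansion (cf.\ \cite{Richardson}) of the potential in \eqref{restricted} is
\begin{equation}\label{legendre}
\begin{split}
\Phi={}&\text{const}+\tfrac12(1+2c_*)x^2+\tfrac12(1-c_*)y^2\\
&+b_3\big(x^3-\tfrac32xy^2\big)+b_4\big(x^4-3x^2y^2+\tfrac38y^4\big)+\cdots,
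\end{split}
\end{equation}
where
\[
c_*=\sum_j\frac{m_j}{|\xi_j-\eta|^3},\qquad
b_3=\sum_j\frac{m_j(\xi_j-\eta)}{|\xi_j-\eta|^5},\qquad
b_4=\sum_j\frac{m_j}{|\xi_j-\eta|^5}>0.
\]
In the matrix $A$ of all $n+1$ bodies, the only nonzero entry in the column of the massless body is the diagonal entry $c_*$. So the spectrum of this matrix is that of the primaries together with $c_*$, and Lemma~\ref{conley} gives $c_*>1$. The restricted problem therefore has an invertible linear part and the single frequency $\Omega(c_*)$.

We need just one limit, in which a neighbour of $\eta$ becomes light.

\begin{lemma}\label{light}
Let $p\in\{n-1,n\}$, let $m_p=\mu\to0$ with the other masses fixed, and put $\delta=\eta-\xi_p$. Then $\delta\to0$, and there are constants $\alpha>1$ and $\alpha'$ such that
\[
\frac{\mu}{|\delta|^3}\to\alpha,\qquad c_*=\frac{3\alpha-1}2+\alpha'\delta+O(\delta^2).
\]
If $p=n$, then $\alpha'\ne0$.
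\end{lemma}

\begin{proof}
Let $F$ be the function \eqref{F} formed with the primaries other than $p$. It depends analytically on $\mu\ge0$ through their positions. The equations \eqref{cc} for $\xi_p$ and $\eta$ are $F(\xi_p)=0$ and $F(\eta)=\mu\delta/|\delta|^3$. Hence
\[
\frac{\mu}{|\delta|^3}=\frac{F(\xi_p+\delta)-F(\xi_p)}{\delta}>1,
\]
and so $\delta\to0$. Let $\alpha$ and $\alpha'$ be the values of $F'(\xi_p)$ and $F''(\xi_p)$ at $\mu=0$. The quotient above tends to $\alpha$, so $\mu=O(|\delta|^3)$. Taylor's formula now gives
\[
\frac{\mu}{|\delta|^3}=\alpha+\tfrac12\alpha'\delta+O(\delta^2),\qquad F'(\eta)=\alpha+\alpha'\delta+O(\delta^2).
\]
Insert these into $c_*=\frac12(F'(\eta)-1)+\mu/|\delta|^3$. Finally, for $p=n$ we have $\alpha'=-6\sum_{k<n}m_k(\xi_n-\xi_k)^{-4}<0$.
\end{proof}

\subsection{Nonresonance of the Frequencies}

\begin{lemma}\label{resonance}
There is a nonempty open subset of $\mathcal M_n$ on which
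\begin{equation}\label{relation}
k_*\Omega(c_*)+\sum_{j=2}^nk_j\Omega(c_j)\neq0
\end{equation}
for all integers $k_*\ne0,k_2,\dots,k_n$ with $|k_*|+\sum|k_j|\le K$.
\end{lemma}

\begin{proof}
List the eigenvalues $c_j$ of the primaries in increasing order, so that they are continuous in $m$. Let $m_n=\mu\to0$ with the other masses fixed. The symmetric matrix \eqref{S} differs from its limit by $O(\mu^{1/2})$, and by Weyl's inequality so does each $c_j$. By Lemma~\ref{light} and $\Omega'>0$, the left side of \eqref{relation} equals
\[
s_0+s_1\mu^{1/3}+o(\mu^{1/3})\qquad\text{with }s_1\ne0 .
\]
Whether or not $s_0=0$, this is nonzero for all small $\mu>0$. There are finitely many conditions \eqref{relation}, and each is open.
\end{proof}

\subsection{Nondegeneracy of the Reduced Hamiltonian}

\begin{lemma}\label{librationtwist}
For almost every $m\in\mathcal M_n$, the restricted problem at $\eta$ is nondegenerate.
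\end{lemma}

\begin{proof}
By Lemma~\ref{continuation}(b), one such $m$ is enough. In the limit of Lemma~\ref{light}, the $p$-th term of $b_3$ is asymptotic to $-\alpha/\delta$, and the other terms stay bounded. So $b_3\to+\infty$ if $p=n$, and $b_3\to-\infty$ if $p=n-1$. Since $\mathcal M_n$ is connected, $b_3=0$ for some $m$.

For this $m$ the Hamiltonian has no cubic terms, so $Q=0$ and $h_2=0$. Let $H_4$ be its quartic part. With a canonical normalization of the eigenvector, $\ell C(h_1)=\pm i\,\partial(H_4\circ h_1)/\partial\bar\zeta$. By \eqref{twist}, the number $T$ is then a nonzero multiple of the mean of $H_4$ over a periodic solution of the linearized equations. By \eqref{mode} we may take $x=\cos\omega t$ and $y=-\kappa\sin\omega t$, with $\kappa$ real. By \eqref{legendre}, the mean is
\[
-b_4\Big(\frac38-\frac38\kappa^2+\frac9{64}\kappa^4\Big)=-\frac{b_4}{64}\big((3\kappa^2-4)^2+8\big)\ne0 .
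\]
A single frequency is always nonresonant, so the lemma follows.
\end{proof}

\begin{proposition}\label{generic}
For every $N\ge2$ and almost every $m\in\mathcal M_N$, the relative equilibrium $e^{it}\xi(m)$ is nondegenerate.
\end{proposition}

\begin{proof}
The case $N=2$ is the Kepler problem. Assume the statement for $n=N-1$ bodies. The open set of Lemma~\ref{resonance} then contains masses for which both the relative equilibrium of the primaries and, by Lemma~\ref{librationtwist}, the restricted problem at $\eta$ are nondegenerate. Their frequencies together are nonresonant: relations with $k_*\ne0$ are excluded by \eqref{relation}, and those with $k_*=0$ by the nondegeneracy of the primaries. Give the body at $\eta$ a small positive mass. Proposition~\ref{add} yields one nondegenerate point $m^0\in\mathcal M_N$.

Every line through $m^0$ meets the convex set $\mathcal M_N$ in an interval. On this interval $S$ is an analytic family of symmetric matrices. By Rellich's theorem \cite[Chapter~II, Theorem~6.1]{Kato}, its eigenvalues can be labelled as analytic functions, and hence so can the frequencies. By Lemma~\ref{continuation}(b), almost every point of the interval is nondegenerate. The exceptional set is closed in $\mathcal M_N$ by Lemma~\ref{continuation}(a), hence measurable. Integration in polar coordinates about $m^0$ shows that it has measure zero.
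\end{proof}

Theorem~\ref{main} now follows from Proposition~\ref{generic}, Lemma~\ref{same} and Theorem~\ref{CZ}, with $d=N-1$. \qed

\begin{remark}
For fixed $K$, the exceptional masses lie in a proper algebraic subset of the mass space, as stated in \cite{Yu} for $K=4$. Indeed, $\xi,L,Q,C$ are semialgebraic functions of $m$, so the exceptional set is semialgebraic by the Tarski--Seidenberg theorem. A semialgebraic null set lies in the zero set of a nonzero polynomial. The same applies to Theorem~\ref{lagrange}.
\end{remark}

\end{document}
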